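\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}

\newcommand{\F}{\mathscr F}
\newcommand{\B}{\mathscr B}
\newcommand{\dg}{^\circ}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}

\title{Slope bounds for steady water waves\\ with arbitrary favorable vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inclination of the streamlines of a periodic or solitary gravity wave of finite depth without stagnation. Strauss and Wheeler bounded it by $45\dg$ for favorable vorticity, assuming also symmetry, monotonicity, signs for two derivatives of the vorticity function, connection to a trivial wave, and an inequality at the trough. We prove that the favorable sign alone implies this bound. For symmetric monotone waves with any constant favorable vorticity we lower the bound to $31.1\dg$, which is slightly better than Amick's $31.15\dg$ even in the irrotational case. Under the original hypotheses of Strauss and Wheeler we lower it to $38.3\dg$.
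\end{abstract}

\section{Introduction}

At the corner of Stokes's highest wave the surface makes an angle of $30\dg$ with the horizontal. Nearby smooth waves are a little steeper. This was proved by McLeod \cite{mcleod}, and Longuet-Higgins and Fox \cite{lhf} computed a limiting maximum of about $30.37\dg$. For symmetric monotone irrotational waves, Amick \cite{amick} established the upper bound $31.15\dg$. Another proof of the weaker bound $45\dg$ is due to Plotnikov and Toland \cite{pt}.

With vorticity the situation depends on its sign. Let $c$ be the wave speed, $U<c$ the horizontal velocity, and $\gamma(\psi)$ the vorticity as a function of the stream function, with the conventions of \cite{sw}. Adverse vorticity can produce overhanging profiles \cite{dpmw}. For favorable vorticity, $\gamma\le0$, Strauss and Wheeler \cite{sw} obtained the bound $45\dg$ under four further hypotheses:
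\begin{enumerate}[label=(H\arabic*)]
\item the wave is symmetric, with streamlines monotone between crest and trough;
\item $\gamma'\le0$ and $\gamma''\le0$;
\item the wave lies in a connected set of such waves containing a trivial one;
\item every wave in this set has $(U-c)\gamma<g$ at the trough (at infinity, for solitary waves).
\end{enumerate}
They left open whether (H4) persists along the whole bifurcating continuum. So and Strauss \cite{so} adapted the method to small adverse vorticity. Later work on favorable vorticity has excluded overhanging \cite{csv,cdwz} and bounded the amplitude \cite{lww}, but to our knowledge it has neither removed these hypotheses from the slope bound nor lowered the constant. In informal terms, we prove the following.

\begin{theorem}\label{thm:intro}
Consider a periodic or solitary wave of finite depth with $U<c$ and $\gamma\le0$, and let $\theta^*$ be the largest angle between its streamlines and the horizontal.
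\begin{enumerate}
\item With no further hypothesis, $\theta^*<45\dg$.
\item If $\gamma$ is constant and \textup{(H1)} holds, then $\theta^*<31.1\dg$.
\item If \textup{(H1)--(H4)} hold, then $\theta^*<38.3\dg$.
\end{enumerate}
\end{theorem}

We do not reach the optimal constant. The computation in \cite{lhf} indicates that (b) is within $0.75\dg$ of it, and we do not know whether (b) remains true for every $\gamma\le0$.

The arguments of \cite{amick,sw} apply the maximum principle to first derivatives of the velocity, and this is how $\gamma'$ and $\gamma''$ enter \cite{sw}. For (a) we work instead with the pressure $P$. It is known that $P$ exceeds the atmospheric pressure when $\gamma\le0$ \cite{varvaruca,sw}. We improve this to a lower bound by an explicit function of the stream function, the pressure and the angle, built from the depths of laminar flows. No derivative of $\gamma$ appears in the calculation. At the surface the bound says that the downward acceleration of the fluid is less than $g/2$, and at the steepest point this is exactly the $45\dg$ bound.

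For (b) and (c) we return to derivatives of the velocity. When $\gamma=0$, Amick's first step uses the harmonic function obtained by differentiating $\operatorname{Re}(u-iv)^\alpha$ along streamlines, where $(u,v)$ is the relative velocity. We use his functions with a lower-order term added. In the irrotational case one member of the resulting family ($\nu=1$ in Section~\ref{sec:const}) is the function of Lokharu and Weber \cite{lw}, who deduced its sign from Amick's bound. We argue in the opposite direction: the sign of each member gives a slope bound, which allows us to treat the next member.

Section~\ref{sec:slope} contains the proof of (a). Section~\ref{sec:ident} collects identities for the acceleration, which are used for (b) in Section~\ref{sec:const} and for (c) in Section~\ref{sec:mono}. Section~\ref{sec:exist} relates the results to the known families of waves.

\section{Bound on the slope}\label{sec:slope}

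We take $g=1$ and atmospheric pressure zero. We also reflect the $x$-axis, so that the relative velocity $(u,v)$ has $u>0$ and the vorticity is $\omega=v_x-u_y=-\gamma$. The fluid occupies $\Omega=\{-d<y<\eta(x)\}$, with surface $S$ and bed $B$, and
\begin{equation}\label{euler}
\begin{gathered}
uu_x+vu_y=-P_x,\qquad uv_x+vv_y=-P_y-1,\qquad u_x+v_y=0\quad\text{in }\Omega,\\
P=0\ \text{ and }\ v=u\eta_x\ \text{ on }S,\qquad v=0\ \text{ on }B.
\end{gathered}
\end{equation}

\begin{definition}
A \emph{favorable wave} is a solution of \eqref{euler} with $\eta\in C^4_{\rm b}(\mathbb R)$, $u,v,P\in C^3_{\rm b}(\overline\Omega)$, $\inf u>0$ and $\omega\ge0$, which is either periodic in $x$ or solitary. Solitary means that, as $|x|\to\infty$, we have $\eta\to0$ and $(u,v)\to(u_\infty(y),0)$ uniformly, together with two derivatives.
\end{definition}

Let $\psi$ be defined by $\psi_x=v$, $\psi_y=-u$ and $\psi|_S=0$. Then $\psi>0$ in $\Omega$ and $\Delta\psi=\omega=\omega(\psi)$. Write $(u,v)=q(\cos\theta,\sin\theta)$ and $\theta^*=\sup|\theta|<\pi/2$.

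\begin{theorem}\label{thm:main}
Every favorable wave has $\theta^*<45\dg$. Moreover $P_y<-\frac12$ on $S$.
\end{theorem}

Subscripts $s$ and $n$ will denote derivatives in the directions $\mathbf s=(\cos\theta,\sin\theta)$ and $\mathbf n=(-\sin\theta,\cos\theta)$. Put
\[
p=P+y,\qquad A=q^2\theta_n,\qquad \kappa=q^2\theta_s,\qquad R^2=A^2+\kappa^2 .
\]
Then \eqref{euler} and the definition of $\omega$ give
\begin{gather}
q_s=-A/q,\qquad q_n=\kappa/q-\omega,\qquad p_s=A,\qquad p_n=-\kappa,\label{frame}\\
A=\sin\theta\quad\text{and}\quad P_n=-\kappa-\cos\theta\qquad\text{on }S.\label{surf}
\end{gather}
Thus $\nabla p$ is $q^2\nabla\theta$ turned through a right angle, and $\dv(q^2\nabla\theta)=\dv(q^{-2}\nabla p)=0$. (The equation for $\theta$ is well known; see \cite{hn}.) On $B$ we have $\theta=p_y=0$, and for solitary waves $\theta,p\to0$ at infinity. By the maximum principle, $p\le\sup\eta$, and $|\theta|=\theta^*$ at some point $z^*\in S$. At that point $\kappa=0$.

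The problem is invariant when lengths and pressures are multiplied by $\ell$ and velocities by $\ell^{1/2}$. In pointwise calculations we may therefore assume that $q=1$ at the point in question. At such a point
\begin{equation}\label{lap}
\Delta\theta=2\omega A,\qquad \Delta p=2\omega\kappa-2R^2 .
\end{equation}

Bernoulli's law reads $q^2=2(\Gamma(\psi)-p)$, where $\Gamma'=\omega\ge0$. Note that
$\Gamma(0)-p\ge\Gamma(0)-\sup\eta\ge\frac12\inf q^2>0$. Hence we may define
\begin{gather*}
k=\min\{\tfrac12,\cos^2\theta^*\},\qquad
\F(\psi,p,\theta,\delta)=\int_0^\psi\frac{k\,d\sigma}{\sqrt{2(\Gamma(\sigma)-p)\cos^2\theta+\delta}}+\frac\delta4,\\
\Pi=\min_{\delta\ge0}\F,\qquad \Phi=P-\Pi .
\end{gather*}
For $\psi>0$ the function $\F$ is strictly convex in $\delta$, so the minimizer is unique and $\Pi$ is $C^1$. Near $S$ the minimizer is $\delta=0$. If $\omega\equiv0$, then $\Phi=P-k\psi/u$ near $S$.

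\begin{lemma}\label{lem:Phi}
The function $\Phi$ has no local minimum in $\Omega$. Near $S$ it is $C^2$ and satisfies $\Delta\Phi\le\mathrm{const}\,|\nabla\Phi|$.
\end{lemma}

\begin{proof}
Fix a point of $\Omega$ with $q=1$, and write the minimizer there as $\delta=\epsilon\cos^2\theta$. Let $T=\tan\theta$ and $\varrho(\sigma)=2(\Gamma(\sigma)-p)$. Since $\Gamma$ is nondecreasing, $0<\varrho\le1$ on $[0,\psi]$. Let $\av{\cdot}$ denote the average over this interval with weight $(\varrho+\epsilon)^{-3/2}$. Set
\[
f=\F_\psi=\frac{k}{\cos\theta\sqrt{1+\epsilon}},\quad \xi=\F_p>0,\quad X=1-\xi,\quad Y=\F_\theta=T\xi\av\varrho,\quad e=\cos\theta-f .
\]
At the minimizer $\F_\delta=\frac14-\xi/(2\cos^2\theta)\ge0$. This and the choice of $k$ give
\begin{equation}\label{signs}
\xi\le\tfrac12\cos^2\theta,\qquad |Y|\le\tfrac14<X,\qquad TY\ge0,\qquad e\ge0,\qquad 2f\cos\theta\le1 .
\end{equation}
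The second derivatives that we need are
\begin{gather*}
\F_{\psi\psi}=-\frac{f\omega}{1+\epsilon},\qquad \F_{\psi p}=\frac f{1+\epsilon},\qquad \F_{\psi\theta}=\frac{fT}{1+\epsilon},\\
\F_{pp}=3\xi\av{\frac1{\varrho+\epsilon}},\qquad
\F_{\theta\theta}=\xi(1-T^2)\av\varrho+3\xi T^2\av{\frac{\varrho^2}{\varrho+\epsilon}}.
\end{gather*}
In the basis $(\mathbf s,\mathbf n)$ we have $\nabla\psi=(0,-1)$, $\nabla p=(A,-\kappa)$ and $\nabla\theta=(\kappa,A)$. Holding $\delta$ fixed and using \eqref{lap}, we find
\begin{equation}\label{lapF}
\begin{aligned}
\Delta(\F-P)={}&\omega\Big[\frac{f\epsilon}{1+\epsilon}+2(YA-X\kappa)\Big]+2XR^2+\frac{2f}{1+\epsilon}(\kappa-TA)\\
&+\xi R^2\Big[(1-T^2)\av\varrho+3\av{\frac{1+T^2\varrho^2}{\varrho+\epsilon}}\Big].
\end{aligned}
\end{equation}

Suppose now that $\nabla\Phi=0$ at the point, that is,
\begin{equation}\label{crit}
XA-Y\kappa=\sin\theta,\qquad X\kappa+YA=-e .
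\end{equation}
With $N=X^2+Y^2$ this yields
\begin{equation}\label{solve}
NA=X\sin\theta-Ye,\qquad N\kappa=-Xe-Y\sin\theta,\qquad NR^2=\sin^2\theta+e^2\ge f^2 .
\end{equation}
Hence $N(YA-X\kappa)=(X^2-Y^2)e+2XY\sin\theta\ge0$ by \eqref{signs}. So the term containing $\omega$ in \eqref{lapF} is nonnegative, and we discard it.

\emph{Case 1: $\F_\delta>0$.} Then $\delta=0$ in a neighborhood, and $f=k\sec\theta$. By \eqref{solve},
\[
XR^2+f(\kappa-TA)=\frac{X(1-2k)(1-k\sec^2\theta)-YTf^2}{N}\ge-\xi T^2\av\varrho R^2 .
\]
Inserting this in \eqref{lapF} gives $-\Delta\Phi\ge\xi R^2\av{\varrho+3/\varrho}>0$, so the point is not a local minimum.

Every point near $S$ has $\F_\delta>0$, and there \eqref{lapF} is a quadratic polynomial in $(A,\kappa)$ with bounded coefficients. At a noncritical point $(A,\kappa)$ differs by $O(|\nabla\Phi|)$ from the solution of \eqref{crit}. This proves the second assertion of the lemma.

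\emph{Case 2: $\F_\delta=0$.} Then $\xi=z/2$, where $z=\cos^2\theta$. At nearby points let $\widetilde\Pi$ be the minimum of $\F$ over $\delta$ without the constraint $\delta\ge0$. It is $C^2$, and $\widetilde\Pi\le\Pi$ with equality at our point. It therefore suffices to prove that $\Delta(\widetilde\Pi-P)>0$. This Laplacian equals \eqref{lapF} minus $|\nabla\F_\delta|^2/\F_{\delta\delta}$, where the gradient is taken at fixed $\delta$. Put $H=\av{1/(\varrho+\epsilon)}$ and $\hat\varrho=1/H-\epsilon$. Then $0<\hat\varrho\le\av\varrho$ by Jensen's inequality, and
\begin{align*}
\frac{|\nabla\F_\delta|^2}{\F_{\delta\delta}}
&=\frac1{3\xi H}\Big|\frac f{1+\epsilon}\nabla\psi+3\xi H(\nabla p+T\hat\varrho\nabla\theta)\Big|^2\\
&=\frac{f^2}{3\xi H(1+\epsilon)^2}+\frac{2f}{1+\epsilon}(\kappa-T\hat\varrho A)+3\xi HR^2(1+T^2\hat\varrho^2).
\end{align*}
Since $\av{\varrho^2/(\varrho+\epsilon)}-H\hat\varrho^2=\av\varrho-\hat\varrho$, the coefficient of $\xi R^2$ after subtraction is
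\[
(1-T^2)\av\varrho+3T^2(\av\varrho-\hat\varrho)\ge(1-T^2)\hat\varrho .
\]
With $\lambda=(\hat\varrho+\epsilon)/(1+\epsilon)\in[\hat\varrho,1]$, we conclude that
\[
\Delta(\widetilde\Pi-P)\ge2(1-\lambda)\big[XR^2-fTA\big]+\lambda\Big[\big(2X-\xi(T^2-1)_+\big)R^2-\frac{f^2}{3\xi}\Big].
\]
The first bracket is nonnegative, because $NfTA\le XfT\sin\theta\le X\sin^2\theta\le XNR^2$. In the second, $2X-\xi(T^2-1)_+=\min\{2-z,\frac32\}$. We also have $N\le1-\frac34z$ and $f^2\le2zNR^2$. The latter follows from \eqref{solve} if $z\ge\frac12$, and from $f^2\le z\le2z\sin^2\theta$ otherwise. Thus $f^2/(3\xi)\le(\frac43-z)R^2$, and the second bracket is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $S$ we have $\Phi=0$. On $B$ we have $\Phi_y=-1+q\F_\psi\le-1+k<0$, so $\Phi$ has no minimum there. For a solitary wave $\liminf\Phi\ge0$ at infinity, since $P\to|y|$ and $\F(\psi,p,\theta,0)\to k|y|$. By Lemma~\ref{lem:Phi}, $\Phi>0$ in $\Omega$. The Hopf lemma now gives $\Phi_n<0$ on $S$, that is,
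\begin{equation}\label{hopf}
\kappa+\cos\theta=-P_n>k\sec\theta\qquad\text{on }S .
\end{equation}
At $z^*$ this says that $\cos^2\theta^*>k$. Hence $k=\frac12$ and $\theta^*<45\dg$. Finally $P_y=P_n\cos\theta<-\frac12$ on $S$.
\end{proof}

\section{Some identities for the acceleration}\label{sec:ident}

Given a real number $\nu$ and a smooth function $h$, let $\alpha=\nu+3$ and
\begin{equation}\label{W}
F=A\cos\alpha\theta+\kappa\sin\alpha\theta,\qquad W=q^\nu\big(F+h(\theta)\big).
\end{equation}
We abbreviate $C=\cot\alpha\theta$ and $\mu=\nu+\frac32$. For $\omega\equiv0$ and $h=0$, these are Amick's harmonic functions up to a constant factor.

\begin{lemma}\label{lem:ident}
Suppose that $W=0$ at a point where $q=1$.
\begin{enumerate}
\item If $\nabla W=0$ there, then
\begin{align*}
\Delta W={}&(h''+\nu^2h)R^2+2\omega'\kappa\sin\alpha\theta\\
&+\omega\big[4h'A+4A\kappa\cos\alpha\theta-\big(4\mu A^2+4(\mu-1)\kappa^2+2\omega\kappa\big)\sin\alpha\theta\big].
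\end{align*}
\item If the point lies on $S$ and $W_s=0$, put $e=-\kappa$ and $\Lambda=\sin\theta\sin\alpha\theta-e\cos\alpha\theta$. Then $W_n\sin\alpha\theta=\B+2\omega e\sin^2\alpha\theta$, where
\begin{equation}\label{B}
\B=e(3e-\cos\theta)+\Lambda\big[h'-\nu(\sin\theta\sin\alpha\theta+e\cos\alpha\theta)\big].
\end{equation}
If $h\ge0$ and $0<\alpha\theta\le45\dg$, then $e\ge C\sin\theta$ and $\Lambda\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the commutation rule $(\phi_s)_n-(\phi_n)_s=\theta_s\phi_s+\theta_n\phi_n$ to $p$ and to $\theta$. By \eqref{frame},
\begin{equation}\label{system}
A_n=-\kappa_s,\qquad \kappa_n=A_s+3R^2/q^2-2\omega\kappa/q .
\end{equation}
Let $F^*=\kappa\cos\alpha\theta-A\sin\alpha\theta$. It follows that
\[
(q^\nu F)_n+(q^\nu F^*)_s=-\omega Z_1/q,\qquad (q^\nu F^*)_n-(q^\nu F)_s=-\omega Z_2/q,
\]
where $Z_1=q^\nu(\nu F+2\kappa\sin\alpha\theta)$ and $Z_2=q^\nu(\nu F^*+2\kappa\cos\alpha\theta)$. Hence $\Delta(q^\nu F)$ is the divergence of $\omega(Z_2\mathbf s-Z_1\mathbf n)/q$. Since $\dv\mathbf s=\theta_n$ and $\dv\mathbf n=-\theta_s$, at our point
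\[
\Delta(q^\nu F)=\omega'Z_1-\omega\big[(Z_1)_n-(Z_2)_s-(2\kappa-\omega)Z_1-2AZ_2\big].
\]
Using $\kappa_s=-A_n$ and the first of the two relations above, we compute
\[
(Z_1)_n-(Z_2)_s=\nu\big(2(q^\nu F)_n+\omega Z_1\big)+2F_n-2\alpha AF^*+2(\nu+\alpha)\kappa F-2\nu\omega\kappa\sin\alpha\theta .
\]
Therefore
\begin{align*}
\Delta(q^\nu F)=\omega'Z_1-\omega\big[&2(\nu+1)F_n+2(\nu^2+\nu+1)\kappa F-4\mu AF^*\\
&+\omega\nu(1-\nu)F+2\omega\kappa\sin\alpha\theta\big].
\end{align*}
From \eqref{frame} we also have $\Delta\log q=\omega'+2\omega\kappa-\omega^2$, so that
\[
\Delta(q^\nu h)=(h''+\nu^2h)R^2+\nu\omega'h+(1-\nu)\omega\big[2Ah'+\nu(2\kappa-\omega)h\big].
\]
Adding, and substituting $h=-F$ and $F_n=-h'A$, we obtain (a).

For (b), \eqref{system} gives
\[
W_n\sin\alpha\theta+W_s\cos\alpha\theta=A_s+(3R^2-2\omega\kappa)\sin^2\alpha\theta+(\alpha F^*+h')(A\sin\alpha\theta+\kappa\cos\alpha\theta).
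\]
Now substitute $A=\sin\theta$ and $A_s=\kappa\cos\theta$. The last assertion follows from $e\sin\alpha\theta=\sin\theta\cos\alpha\theta+h$.
\end{proof}

We shall use Lemma~\ref{lem:ident}(a) only where $v_y\ge0$. By \eqref{frame},
\begin{equation}\label{gradv}
A+i\kappa=q(v_y+iv_x)e^{2i\theta}+\omega v\,e^{i\theta}.
\end{equation}

\begin{lemma}\label{lem:interior}
In Lemma~\ref{lem:ident}\textup{(a)}, assume in addition that $0<\theta<\pi/4$, $2<\alpha<\pi/\theta$, $v_y\ge0$, $h>0$, $h''+\nu^2h<0$, and $h'\le\chi h$ for some number $\chi$. Then $A>0$, the ratio $b=-\kappa/A$ satisfies $C<b\le\cot2\theta$, and
\begin{gather*}
\Delta W<\big(2\omega'\kappa-4\omega A^2J\big)\sin\alpha\theta,\\
J=\mu+\chi C-(\chi-C)b+(\mu-1)b^2-b_+(\cot2\theta-b).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{gradv}, $v_y\ge0$ means that $\omega\le2(A\cot2\theta+\kappa)$. On the other hand $h>0$ means that $AC+\kappa<0$. As $C<\cot2\theta$, these give $A>0$ and the bounds on $b$. Insert $h'\le\chi A(b-C)\sin\alpha\theta$ and $-\omega\kappa\le2A^2b_+(\cot2\theta-b)$ in Lemma~\ref{lem:ident}(a).
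\end{proof}

Finally we record an elementary identity. If $\chi=\beta\cot\beta\theta>0$ and $D=\chi(\chi-\beta_1\cot\beta_1\theta)$, then
\begin{equation}\label{D}
D(0+)=D_0:=\tfrac13(\beta_1^2-\beta^2),\qquad D'=3\chi(D_0-D)+D(D-\beta^2)/\chi .
\end{equation}

\section{Constant vorticity}\label{sec:const}

\begin{definition}
A favorable wave of period $2L$, with $L=\infty$ in the solitary case, is \emph{monotone} if $\eta$ and $u$ are even, $v$ is odd, and $v>0$ in $\Omega^+\cup S^+$. Here $\Omega^+$ and $S^+$ are the parts of $\Omega$ and $S$ in $-L<x<0$.
\end{definition}

For such a wave the crest is at $x=0$, and we may take $z^*\in S^+$.

\begin{theorem}\label{thm:const}
Every monotone favorable wave with constant vorticity has $\theta^*<31.1\dg$.
\end{theorem}

The proof rests on three lemmas. The first allows us to work in the set $K=\{z\in\overline{\Omega^+}:v_y\ge0\}$. It replaces (H4), under which $K$ would be all of $\overline{\Omega^+}$.

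\begin{lemma}\label{lem:K}
Under the hypotheses of Theorem~\ref{thm:const}:
\begin{enumerate}
\item $\omega v<\tan\theta^*$ in $\overline{\Omega^+}$;
\item $z^*\in K$;
\item $v_x\ge0$ at each point of $K$ that is a limit of points of $\Omega^+$ where $v_y<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $v$ is harmonic. By \eqref{surf} and \eqref{gradv},
\begin{equation}\label{bcv}
v_x=v_y\cot2\theta-\frac{1-\omega u}{2u}\qquad\text{on }S^+ .
\end{equation}
Also $qu_s=-(\kappa+\cos\theta)\sin\theta<0$ on $S^+$ by \eqref{hopf}. So $S_1=S^+\cap\{\omega u<1\}$ lies to the right of $S_2=S^+\setminus S_1$. The maximum of $v$ is attained on $S^+$, with $v_s=0$ and $v_n>0$, and \eqref{bcv} shows that this point is in $S_1$. This proves (a), and (a) implies that $z^*\in S_1$.

For $\epsilon>0$, the set $\{v_y\le-\epsilon\}$ is a compact subset of $\Omega^+\cup S^+$, since $v_y\ge0$ on the rest of the boundary and $v_y\to0$ at infinity. We consider only those $\epsilon$ for which $-\epsilon$ is a regular value of $v_y$ and of $v_y|_{S^+}$; these form a set of full measure. The level set $\{v_y=-\epsilon\}$ then consists of finitely many arcs with both ends on $S^+$, closed curves being excluded by the maximum principle. By the Cauchy--Riemann equations, $v_x$ increases along each arc if $\{v_y<-\epsilon\}$ is kept on the left.

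We claim that $v_y\ge0$ on $S_1$. This gives (b). It also gives (c), as follows. All the ends then lie on $S_2$, where $v_x\ge-\epsilon\cot2\theta$ by \eqref{bcv}. On $S_2$ the angle $\theta$ can be small only near the trough or near infinity, where $\liminf v_x\ge0$. So $v_x\ge-o(1)$ as $\epsilon\to0$, uniformly at the ends and hence along the arcs. A point as in (c) is a limit of points on such arcs.

Suppose then that $v_y(z_1)<0$ with $z_1\in S_1$. Let $N_\epsilon$ be the component of $\{v_y<-\epsilon\}$ containing $z_1$. Below, $c_1,c_2,c_3$ are positive constants independent of small $\epsilon$. One arc separates $N_\epsilon$ from the bed. It runs from the leftmost point $\ell_\epsilon$ of $\overline{N_\epsilon}\cap S^+$ to the rightmost point, where $v_x\le-c_1$ by \eqref{bcv}. Hence $v_x(\ell_\epsilon)\le-c_1$. This keeps $\ell_\epsilon$ in a compact subset of $S^+$, and \eqref{bcv} then gives $1-\omega u\ge c_2$ at $\ell_\epsilon$. The same inequality holds on all of $\overline{N_\epsilon}\cap S^+$. Consequently $v_x\le-c_3$ on this set, on the arcs, and throughout $N_\epsilon$.

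The function $\varphi=\arctan(v_y/|v_x|)$ is thus harmonic in $N_\epsilon$, and it is at least $-\epsilon/c_3$ on the arcs. For small $\epsilon$ its negative minimum is attained at a point of $N_\epsilon\cap S_1$, where $\varphi_s=0$ and $\varphi_n\le0$. Normalize $q=1$ at this point, and put $w=\omega u\in[0,1)$ and $T=\tan\theta$. On $S^+$, the real part of \eqref{gradv} reads
\[
q|\nabla v|\sin(\varphi+2\theta)=(1-\omega u)\sin\theta .
\]
Hence $b:=\cot(\varphi+2\theta)>\cot2\theta$, and the imaginary part gives $\kappa=[wT-(1-w)b]\sin\theta$. Let $j=\cot\theta-2b<T$. Since $\varphi_n=(\log|\nabla v|)_s$, we obtain from \eqref{hopf}
\[
\frac{\varphi_n}{\sin\theta}=1+\frac{j\kappa}{\sin\theta}+\frac{\omega(\kappa+\cos\theta)}{1-w}
\ge1+jwT-(1-w)jb+\frac{w^2T^2}{2(1-w)} .
\]
If $j\ge0$, then $jb\le j/(2T)<\frac12$. If $j<0$, then $-jb\ge j^2/2$, and the last three terms dominate a perfect square. In both cases $\varphi_n>0$, a contradiction.
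\end{proof}

We use four functions $W$ in succession, with the data in the table below. Each row assumes $\theta^*<\bar\theta$ and improves this to the bound in the last column.
\[
\begin{array}{c|c|c|c|c}
\nu&H(\theta)&m_\nu&\bar\theta&\text{new bound}\\\hline
0&\sin\theta&2/9&45\dg&34.3\dg\\
1&\sin\theta&3/5&34.3\dg&31.8\dg\\
3/2&\sin\frac32\theta&11/20&31.8\dg&31.3\dg\\
2&\sin2\theta&0.531&31.3\dg&31.1\dg
\end{array}
\]
In every row $\alpha\bar\theta<\pi$. We set $\chi=H'/H$.

\begin{lemma}\label{lem:J}
In each row, $J>0$ whenever $0<\theta<\bar\theta$ and $b\le\cot2\theta$.
\end{lemma}

\begin{proof}
We have $\chi>C$, and $J=\mu+\chi C-(\chi-C+\cot2\theta)b+\mu b^2$ for $b\ge0$. So, for either sign of $b$, it is enough that
\begin{equation}\label{disc}
(\chi-C+\cot2\theta)^2<4\mu(\mu+\chi C).
\end{equation}
For $\nu=0$ we restrict attention at first to $\theta\le42\dg$. Apply \eqref{D} with $\beta=\max\{\nu,1\}$ and $\beta_1=\alpha$, so that $D=\chi(\chi-\alpha C)$ and $D_0>\beta^2$. At a critical point with $D>\beta^2$ we have $D''=-2\chi'D(D-\beta^2)/\chi^2>0$. Hence $D$ is bounded above by the larger of its endpoint values. Evaluating these, we find $C\ge\chi/\alpha-a/\chi$ and $\chi\ge\chi_0$, with $a$ and $\chi_0$ as listed below. Moreover $\cot2\theta\le\chi/2-a'/\chi$. So \eqref{disc} follows from
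\begin{equation}\label{disc2}
\Big[\Big(\frac32-\frac1\alpha\Big)\chi+\frac{a-a'}\chi\Big]^2<4\mu\Big(\mu-a+\frac{\chi^2}\alpha\Big).
\end{equation}
The right side minus the left side increases with $\chi$, so we need only check $\chi=\chi_0$:
\[
\begin{array}{c|ccc|cc}
\nu&a&a'&\chi_0&\text{left side}&\text{right side}\\\hline
0&1.22&1/2&1.11&<3.8&>4.1\\
1&2.13&1/2&1.46&<8.7&>9.0\\
3/2&2.24&0&1.36&<11.5&>14.0\\
2&2.6&0&1.03&<15.0&>15.5
\end{array}
\]
If $\nu=0$ and $42\dg\le\theta<45\dg$, then $\chi\le1.111$, $C\ge-1$ and $b\le\cot2\theta\le0.106$. Thus $J\ge0.38-2.22\cdot0.106>0$.
\end{proof}

For the surface, define
\[
M_\nu(\theta,e)=\frac{e\sin\alpha\theta-\sin\theta\cos\alpha\theta}{H(\theta)},
\]
and let $\B_0(\theta,e)$ be the expression \eqref{B} with $h'$ replaced by $M_\nu H'$.

\begin{lemma}\label{lem:B}
Let $0<\theta<\bar\theta$ and $M_\nu(\theta,e)\ge m_\nu$. If $\nu=2$, assume also that $M_{3/2}(\theta,e)\le m_{3/2}$. Then $\B_0(\theta,e)>0$.
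\end{lemma}

\begin{proof}
Put $t=2\cos2\theta-1\in(-1,1)$ and $r=e/\cos\theta$. Then $\sin3\theta=(t+2)\sin\theta$ and $\cos3\theta=t\cos\theta$. For $\nu>0$, the bracket in \eqref{B} equals $\nu(e\sin3\theta-\sin\theta\cos3\theta)/\sin\nu\theta$.

\emph{The case $\nu=0$.} Expanding, we find $M_0=[(t+2)r-t]\cos\theta$ and
\[
\B_0=\tfrac14(1-t)\cos^2\theta\,\big[(t^2+6t+12)r^2-t(t+2)\big].
\]
This is positive for $t<0$. For $t\ge0$ we use $(t+2)r\ge t+\frac29$ and
\[
(t^2+6t+12)(t+\tfrac29)^2-t(t+2)^3=\tfrac1{81}(36t^3+220t^2-192t+48).
\]
The last three terms form a positive definite quadratic.

\emph{The case $\nu=1$.} Here $2M_1-1=(t+1)(t+3)r-t^2-2t$ and
\[
\B_0=\tfrac12(1-t)\cos^2\theta\,\big[(t^2+5t+8)r^2-t(t+1)\big].
\]
We conclude in the same way from
\[
(t^2+5t+8)(t^2+2t+\tfrac15)^2-t(t+1)^3(t+3)^2=2.4t^4+8.8t^3+6.24t^2-2.4t+0.32 .
\]

\emph{The case $\nu=3/2$.} Let $w=\cos3\theta\in(-0.1,1)$ and $E=(t+2)e$. Then $(t+2)M_{3/2}=(1+2w)E+(1+w)(1-2w)$ and $\B_0=\frac32(1-w)(t+2)^{-2}Q$, where
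\[
Q=(3+2w)E^2-\zeta E-w(1+w)(1+2w),\qquad \zeta=\frac13\Big(1-\frac4{(1+2\cos\theta)^2}\Big).
\]
Since $t=w/\cos\theta$, the hypothesis becomes
\begin{equation}\label{E}
(1+2w)E\ge0.1+(1+0.55\sec\theta)w+2w^2 .
\end{equation}
For $w\le0.2$ we have $\cos\theta\le0.9$ and $0<\zeta\le\frac16$. If $w\le-0.01$, the discriminant of $Q$ is at most $\frac1{36}-0.08<0$. If $-0.01\le w\le0$, then $E>0.08$ by \eqref{E}, and again $Q>0$.

If $w\ge0$, it suffices to prove $Q>0$ at any positive lower bound for $E$. For $0\le w\le0.2$ we take $(1+2w)E=0.1+1.61w+2w^2$ and $\zeta=\frac16$. Using $w(w-0.05)^2\ge0$, we get
\[
(1+2w)^2Q\ge0.0133-0.316w+1.75w^2+6w^3\ge0.0133-0.331w+2.35w^2>0 .
\]
For $w\ge0.2$ we take $(1+2w)E=0.1+1.55w+2w^2$ and $\zeta=\frac15$, and get
\[
(1+2w)^2Q\ge0.01+w(5w^2+w-0.4)>0 .
\]

\emph{The case $\nu=2$.} Now $t>-0.08$ and
\[
\B_0=\tfrac14(1-t)\big[(t+3)(t^2+4t+5)r^2-r-t(t^2+3t+1)\big].
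\]
Eliminating $e$ between the definitions of $M_{3/2}$ and $M_2$ gives
\[
(t+2)M_2-1=(M_{3/2}-M_2)(1+2\cos\theta)(t^2+3t+1).
\]
Hence $0.062+0.531t\le0.019(1+2\cos\theta)(t^2+3t+1)$. This is false for $t\ge0$. For $t<0$ we have $0.019(1+2\cos\theta)<0.052$, and it forces $t\le-0.026$. The discriminant of the bracket in $\B_0$ is therefore at most $1-4\cdot2.92\cdot4.68\cdot0.026\cdot0.76<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
We treat the rows in order, starting from Theorem~\ref{thm:main}. For each row we claim that
\begin{equation}\label{goal}
F+m_\nu H(\theta)\ge0\qquad\text{on }K .
\end{equation}
At $z^*$, which is in $K$ by Lemma~\ref{lem:K}(b), this says that $\cos\alpha\theta^*+m_\nu H(\theta^*)/\sin\theta^*\ge0$. The left side is a decreasing function of the angle, and it is negative at the angle in the last column of the table. So \eqref{goal} yields the new bound.

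Suppose that \eqref{goal} fails. For small $\epsilon>0$ take
\[
h(\theta)=mH(\theta)+\epsilon\cos\big((\nu+\tfrac12)\theta\big)
\]
in \eqref{W}. Then $h>0$, $h''+\nu^2h<0$ and $h'=\chi h-\epsilon\iota(\theta)$, where $\iota$ is positive and continuous on $(0,\bar\theta]$. On $K$ we have $A\ge-|\kappa|\tan2\theta$ by \eqref{gradv}, and hence $F\ge-\mathrm{const}\cdot\theta$. So $W>0$ on $K$ when $m$ is large. For every $m>0$, moreover, $W>0$ at the points of $K$ where $\theta=0$, and $W$ is bounded away from zero near infinity. Decreasing $m$, we reach a value $m>m_\nu$ for which $W\ge0$ on $K$ and $W(z_\epsilon)=0$ at some $z_\epsilon\in K\cap(\Omega^+\cup S^+)$.

First suppose that $z_\epsilon$ is a limit of points where $v_y<0$. Then $v_y=0$ there, and \eqref{gradv} and Lemma~\ref{lem:K}(c) give
\[
F=\omega v\cos(\nu+2)\theta+qv_x\sin(\nu+1)\theta\ge\omega v\cos(\nu+2)\theta .
\]
As $F<0$, we must have $(\nu+2)\theta>90\dg$, and in particular $\nu\ne0$. For $\nu=1,\frac32,2$, Lemma~\ref{lem:K}(a) then gives
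\[
-F\le\tan\bar\theta\,|\cos(\nu+2)\bar\theta|<0.16,\ 0.23,\ 0.36
\]
respectively. But $h>m_\nu H(90\dg/(\nu+2))$, which is at least $0.3$, $0.34$, $0.37$ respectively. This contradicts $W(z_\epsilon)=0$.

Thus $z_\epsilon$ is a local minimum of $W$ in $\overline{\Omega^+}$. It is not an interior point, for Lemmas~\ref{lem:interior} and \ref{lem:J} would give $\Delta W<0$. So $z_\epsilon\in S^+$, with $W_s=0$ and $W_n\le0$. The function $\cos\alpha\theta+h(\theta)/\sin\theta$ is decreasing, and it is nonnegative at $\theta^*$ because $W(z^*)\ge0$. Hence $e=-\kappa\ge0$ at $z_\epsilon$. Since $M_\nu=h/H$ there, Lemma~\ref{lem:ident}(b) gives
\[
M_\nu(\theta,e)\ge m_\nu,\qquad \B_0(\theta,e)\le\epsilon\,\iota(\theta)\Lambda .
\]
If $\alpha\theta\le45\dg$ for some $\epsilon$, then $\Lambda\le0$. Otherwise the points $z_\epsilon$ stay in a compact subset of $S^+$, and we let $\epsilon\to0$ along a subsequence. Either way we find a point of $K\cap S^+$ with $M_\nu\ge m_\nu$ and $\B_0\le0$. When $\nu=2$, the inequality \eqref{goal} for the preceding row gives $M_{3/2}\le m_{3/2}$ at this point. This contradicts Lemma~\ref{lem:B}.
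\end{proof}

\section{Monotone vorticity}\label{sec:mono}

When $\omega'\ge0$, the extra term in Lemma~\ref{lem:interior} has the right sign as long as $\kappa\le0$. This suffices to carry Amick's first step, a continuation in $\alpha$, over to rotational waves.

\begin{theorem}\label{thm:mono}
A monotone favorable wave with $\omega'\ge0$ and $v_y\ge0$ in $\Omega^+$ has $\theta^*<38.3\dg$.
\end{theorem}

\begin{proof}
Suppose not. Then $\alpha_1=\pi/(2\theta^*)$ lies in $(2,2.35]$. For $2\le\alpha\le\alpha_1$ we have $C\ge0$ in $\Omega^+\cup S^+$. In \eqref{D} with $\beta=\alpha$ and $\beta_1=1$, we have $D'>0$ wherever $D<D_0$, so $D\ge D_0$. It follows that when $h'=0$ and $e=C\sin\theta$,
\begin{equation}\label{amick}
\B=\sin^2\theta\,\big[3-\alpha-C(\cot\theta-\alpha C)\big]\ge\sin^2\theta\Big[3-\alpha-\frac{\alpha^2-1}{3\alpha}\Big]>0 .
\end{equation}
For $\alpha=\alpha_1$ we have $F(z^*)=0$. By \eqref{amick} and Lemma~\ref{lem:ident}(b) with $h=0$, the point $z^*$ is not a minimum of $q^\nu F$. So $F$ is negative somewhere. For $\alpha=2$, on the other hand, $F\ge0$ by \eqref{gradv}.

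Take $h=\epsilon\cos2\theta$ with $\epsilon>0$ small. As before, $W$ is positive where $\theta=0$ and near infinity. Hence there is an $\alpha\in(2,\alpha_1)$ for which $W\ge0$, with equality at some $z_\epsilon\in\Omega^+\cup S^+$.

If $z_\epsilon\in\Omega^+$, apply Lemma~\ref{lem:interior} with $\chi=0$. Then $b>C\ge0$, so $\kappa<0$. The function $\cot2\theta-\frac\alpha2C$ increases with $\theta$, so it is at most $\cot(\pi/\alpha)<\frac14$. Therefore
\[
J=\mu(1+b^2)-b(\cot2\theta-C)\ge\mu-\tfrac14b+\tfrac12(\alpha-1)b^2>0,
\]
since $\mu\ge\frac12$. Thus $\Delta W<0$ at a minimum, which is impossible.

Hence $z_\epsilon\in S^+$. There $e\ge C\sin\theta\ge0$, and so $\B\le0$. If $\alpha\theta\le45\dg$, then $h'\Lambda\ge0$ and $C\sin\theta>\frac14$. The remaining terms of $\B$ increase with $e$ for $e\ge\frac14$, and this contradicts \eqref{amick}. Otherwise $\alpha\theta>45\dg$ for all small $\epsilon$, and we contradict \eqref{amick} by letting $\epsilon\to0$.
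\end{proof}

\begin{corollary}
Under \textup{(H1)--(H4)}, a favorable wave has $\theta^*<38.3\dg$.
\end{corollary}

\begin{proof}
Under these hypotheses, Strauss and Wheeler prove that every nontrivial wave has $u_x<0$ in $\Omega^+$ \cite[Corollaries 7 and 13 of the arXiv version]{sw}. This inequality is preserved by our reflection, and it says that $v_y>0$. Since $\omega'=-\gamma'\ge0$, Theorem~\ref{thm:mono} applies.
\end{proof}

\section{Existence of waves}\label{sec:exist}

Theorems~\ref{thm:main} and \ref{thm:const} concern individual waves, so they hold along entire bifurcating continua. For smooth $\gamma\le0$ these include the periodic waves of \cite{cs} and the solitary waves of \cite{wheeler}, all of which are monotone. They also include the solitary waves of \cite{cwz}, which are shown in \cite{cdwz} to satisfy $\inf u>0$. The extreme waves that arise as locally uniform limits have Lipschitz profiles, with constant at most $1$, or at most $\tan31.1\dg$ if the vorticity is constant.

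We do not decide whether (H4) holds along these continua, but the $45\dg$ bound no longer depends on the answer. Theorem~\ref{thm:main} also covers any asymmetric or multimodal periodic waves, and any branches not connected to a laminar flow.

\end{document}
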